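\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=27mm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{claim}{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\diver}{\operatorname{div}}
\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\Err}{\operatorname{Err}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cL}{\mathcal L}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cM}{\mathcal M}
\newcommand{\be}{\mathbf e}
\newcommand{\bq}{\mathbf q}
\newcommand{\bY}{\mathbf Y}
\newcommand{\one}{\mathbf 1}
\newcommand{\dm}{\,d\mu}
\newcommand{\dx}{\,dx}

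\title{The sharp rate of $p$-harmonic approximation\\
for weak inverse mean curvature flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begingroup\small
\noindent\textbf{Abstract.}
We study how fast logarithms of $p$-harmonic functions recover a
prescribed weak inverse mean curvature flow as $p\downarrow1$. In
dimensions $2\le n\le7$, on every smooth interior domain, the
Dirichlet approximations have uniform error $O((p-1)|\log(p-1)|)$, and
their total variations converge at the same rate. Both bounds are
optimal. In every dimension, and for a calibrated Lipschitz flow given
only on the domain itself, we obtain the rate $(p-1)^{3/4}$ up to a
logarithmic factor. The previously known exponent was $1/3$.

\medskip
\noindent\textbf{Mathematics Subject Classification (2020).}
53E10, 35J92, 49Q20.

\medskip
\noindent\textbf{Keywords.}
Inverse mean curvature flow, $p$-harmonic functions, convergence rates,
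almost minimal boundaries, adjoint method.
\par\endgroup

\section{Introduction}

Huisken and Ilmanen \cite{HI} introduced weak solutions of inverse mean
curvature flow (IMCF) through the level-set equation
$\diver(\nabla u/|\nabla u|)=|\nabla u|$. Moser \cite{Moser} obtained
such solutions as limits of solutions of $\Delta_pu_p=|\nabla u_p|^p$,
called $p$-IMCFs. Whether every weak flow arises locally in this way
was asked in \cite[Section~1.2]{BMRSX} and answered by Chen and Lien
\cite{CL}. Our subject is the size of the error.

Let $(M,g)$ be a smooth Riemannian manifold of dimension $n\ge2$, with
volume element $dx$, and let $G\Subset M$ be a smooth domain with
$\partial G\ne\emptyset$. Given $u\in\Lip(\overline G)$, let $v_p$ be
$p$-harmonic in $G$ and equal to $e^{-u/(p-1)}$ on $\partial G$. Then
$u_p=(1-p)\log v_p$ is the $p$-IMCF with the trace of $u$. Write
\[
 \Err_p=\|u_p-u\|_{C^0(\overline G)}
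 +\left|\int_G|\nabla u_p|\dx-\int_G|\nabla u|\dx\right|.
\]
If $u$ has a calibration on $G$, then $\Err_p\le C(p-1)^{1/3}$ by
\cite[Theorem~1.3]{CL}. Our first result gives the optimal rate for
the local approximation problem.

\begin{theorem}\label{sharp}
Let $2\le n\le7$, let $u$ be a weak solution of IMCF on an open set
$\Omega\subset M$, and let $G\Subset G'\Subset\Omega$ with $G'$ open.
Then
\[
 \Err_p\le C\,(p-1)\,|\log(p-1)|\qquad(1<p\le3/2),
\]
where $C$ depends only on $G$, $G'$, $g$, and
$\|\nabla u\|_{L^\infty(G')}$.
\end{theorem}

In Example~\ref{example}, which exists in every dimension and has
real-analytic $g$ and $u$, each of the two terms of $\Err_p$ is at
least $c(p-1)|\log(p-1)|$. No other choice of $p$-IMCFs gives a better
uniform rate there. Our second result has exactly the hypotheses of
\cite[Theorem~1.3]{CL}.

\begin{theorem}\label{general}
Let $n\ge2$, and let $u\in W^{1,\infty}(G)\cap C(\overline G)$ have a
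calibration on $G$. Then
\[
 \Err_p\le C\,(p-1)^{3/4}\,|\log(p-1)|^{3n+5}\qquad(1<p\le3/2),
\]
where $C$ depends only on $(G,g)$ and $\|\nabla u\|_{L^\infty(G)}$.
\end{theorem}

\begin{remark}
The two additional hypotheses of Theorem~\ref{sharp} are used to apply
the interior regularity theory of almost minimal boundaries. We do not
know whether its rate persists for $n\ge8$, or for flows that do not
continue past $\partial G$. In those cases our results place the
optimal exponent in $[3/4,1]$.
\end{remark}

Convergence without a rate is proved for proper flows in
\cite{Moser,KN,BPP}. The estimate of \cite{CL} compares $u_p$ with a
multiple of $u$. We use that argument only for very small errors. The
main error is estimated by differentiating a penalized equation in the
exponent. For Theorem~\ref{sharp} we bound the derivative by
$C|\log(p-1)|$, apart from a negligible tail. Bochner's formula
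controls the flux through a level of the derivative as long as that
level carries little mass on the evolving hypersurface, and a convexity
argument produces a level that always does so. The latter is related
to the ordered sums used for consensus systems in \cite{HT}. For
Theorem~\ref{general} we use the adjoint method of Evans \cite{Evans}
with an entropy estimate. See \cite{CD,CG} for related arguments and
logarithmic rates in vanishing viscosity problems.

\section{Calibrations and penalized approximation}\label{prelim}

\begin{definition}
A calibration of a Lipschitz function $u$ is a vector field $\nu$ with
$|\nu|\le1$ and $\nu\cdot\nabla u=|\nabla u|$ a.e., whose
distributional divergence is $|\nabla u|$.
\end{definition}

A weak solution in the sense of \cite{HI} is locally Lipschitz and has
a calibration on each smooth relatively compact subdomain; see
\cite[Lemma~2.3.4]{Xu} and \cite[Section~2]{CL}. We use no other
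property of weak solutions. Testing the divergence-free fields
$e^{-u}\nu$ and $e^{-u_p}|\nabla u_p|^{p-2}\nabla u_p$ with
$e^{u_p}-e^u$, as in \cite[Section~4]{CL}, gives
\[
 \int_G|\nabla u|\dx\le e^D\int_G|\nabla u_p|\dx,\qquad
 \int_G|\nabla u_p|^p\dx\le e^{pD}\int_G|\nabla u|^p\dx,
\]
where $D=\|u_p-u\|_{C^0(\overline G)}\le\operatorname{osc}_Gu$. Since
$t\le t^p+p-1$ for $t\ge0$, it follows that $\Err_p\le C(D+p-1)$. We
therefore only need to estimate $D$, and only for $p$ close to $1$.

Normalize $\min_{\overline G}u=0$. By doubling, we regard a
neighborhood of $\overline G$ as part of a closed connected Riemannian
manifold $N$. Integrals without a domain are over $N$. Put
\[
 \eps=p-1,\qquad\delta=\eps^{30n},\qquad L=\log(1/\delta).
\]
Constants never depend on $\eps$, which is taken small after all of
them have been chosen.

Let $h,\chi\in C^\infty(N)$, with $|h|\le C$, $0\le\chi\le1$, and
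$\chi=1$ on a fixed ball. For $\eps^5\le\lambda\le\eps$ and
$\delta\le\ell\le\sqrt\eps$, consider on $N$ the equation
\begin{equation}\label{pen}
 \diver Z=Z\cdot\nabla U+\frac\chi\ell\,(e^{U-h}-1),\qquad
 Z=s^{\lambda-1}\nabla U,\quad s=\sqrt{|\nabla U|^2+\delta^2}.
\end{equation}
For a smooth solution, set
\begin{gather*}
 V=1/s,\qquad m=\log s,\qquad\omega=\delta^2V^2,\qquad
 k=\ell^{-1}\chi e^{U-h}s^{-1-\lambda},\qquad\rho=1-e^{h-U},\\
 d\mu=e^{-U}s^{1+\lambda}dx,\qquad
 A=I-(1-\lambda)V^2\nabla U\otimes\nabla U,\qquad
 Tf=V^2\nabla U\cdot\nabla f,\\
 \Gamma(f,f')=V^2\langle A\nabla f,\nabla f'\rangle,\qquad
 \Gamma(f)=\Gamma(f,f),\qquad
 \cL f=\diver_\mu(V^2A\nabla f)-Tf.
\end{gather*}
Equation~\eqref{pen} and the definitions give
\begin{equation}\label{basic}
 \int Tf\dm=-\int k\rho f\dm,\qquad TU=1-\omega,\qquad
 |Tf|^2\le V^2|\nabla f|^2\le\Gamma(f)/\lambda.
\end{equation}
Since $\Gamma(U,f)=(\lambda+(1-\lambda)\omega)Tf$, a function
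$\zeta=\zeta(U)$ satisfies
\begin{equation}\label{ibp}
 \int\Gamma(\zeta,f)\dm=-\lambda\int f(\zeta''TU+\zeta'k\rho)\dm
 +(1-\lambda)\int\omega\zeta'Tf\dm.
\end{equation}

Let $\bq=(\nabla U,\delta)$ and $\be=V\bq$. These are sections of
$TN\oplus\mathbb R$, on which $\cL$ and $\Gamma$ act through the
Levi-Civita connection. Put
\[
 \cG=V^2\Gamma(\bq)=\Gamma(m)+\Gamma(\be).
\]
The linearization of $\diver Z-Z\cdot\nabla U=e^U\diver(e^{-U}Z)$ is
$s^{1+\lambda}\cL$. Differentiating \eqref{pen} in space thus gives the
Bochner formulas (compare \cite[Lemma~2.1]{KN})
\begin{equation}\label{bochner}
 \begin{aligned}
 \cL\bq&=V^2\operatorname{Ric}(\nabla U)+k\nabla(U-h)
 +\ell^{-1}s^{-1-\lambda}(e^{U-h}-1)\nabla\chi,\\
 \cL s&=\be\cdot\cL\bq+s\Gamma(\be).
 \end{aligned}
\end{equation}
As in \cite{HI}, we use the graph
$\Sigma=\{U(x)+\delta z=0\}\subset N\times\mathbb R$. It has unit normal
$\be$ and area element $s\,dx/\delta$, and
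$|\nabla^\Sigma f|^2\le s^2\Gamma(f)$. Its mean curvature
$H=\diver(V\nabla U)$ obeys
\begin{equation}\label{meancurv}
 VH=TU+k\rho-\lambda Tm,\qquad V^2H^2\le n\Gamma(\be).
\end{equation}
We have $\diver A=-(1-\lambda)(HV\nabla U+\nabla m-(Tm)\nabla U)$, so
$|\diver A|+|A\nabla m|\le Cs\sqrt\cG$. The first-order coefficient of
$\cL$ is therefore at most $CV(1+\sqrt\cG)$. For a smooth section
$\bY$, the product rule gives
\begin{equation}\label{commute}
 |\cL(\bY\cdot\bq)-\bY\cdot\cL\bq|\le C\|\bY\|_{C^2}(1+V+\sqrt\cG).
\end{equation}

\begin{lemma}\label{gradient}
Equation \eqref{pen} has a unique smooth solution. It depends smoothly
on $\lambda,h,\chi$, and $\min h\le U\le\max h$. If $K\ge1$ and
\[
 |\nabla h|\le K,\qquad|e^{U-h}-1|\,|\nabla\chi|\le K\chi+K^2\ell,
\]
then $s\le CK$.
\end{lemma}

\begin{proof}
Taking $f=(U-\max h)_+$ and $f=(\min h-U)_+$ in \eqref{basic} gives the
bounds on $U$. In particular $|\rho|\le C$. At a maximum point of $s$
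with $s\ge1$, \eqref{bochner} and \eqref{meancurv} yield
\[
 0\ge V\cL s\ge\tfrac1n(TU+k\rho)^2+k(TU-CKV)-CK^2V^2.
\]
If $KV$ were small, then $TU$ would be close to $1$, while both $k$ and
$TU+k\rho$ would be small. This is impossible, so $s\le CK$.

The hypotheses hold for some finite $K$, so the equation is uniformly
elliptic for fixed parameters. The operator $k-\cL$ is invertible
because $k\ge0$ and $k\not\equiv0$. The continuity method along the
data $th$, $0\le t\le1$, gives existence. The strong maximum principle
gives uniqueness, and the implicit function theorem gives smooth
dependence.
\end{proof}

In every application Lemma~\ref{gradient} will give $s\le1/\eps$, which
we assume from now on. Then
\[
 |m|\le L,\quad s^\lambda=1+O(\lambda L),\quad d\mu\asymp s\dx,\quad
 k\dm\asymp\ell^{-1}\chi\dx,\quad\omega\dm\le C\delta\dx.
\]
Poincar\'e's inequality on $N$ and \eqref{basic} give
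\begin{equation}\label{poincare}
 \int f^2\dx\le C\int\bigl(\lambda^{-1}(\max s)\Gamma(f)+kf^2\bigr)\dm.
\end{equation}
The derivative $w=\partial_\lambda U$ solves $(k-\cL)w=Tm+k\rho m$.
Equivalently, for Lipschitz $\varphi$,
\begin{equation}\label{lin}
 \int\bigl(\Gamma(w,\varphi)+\varphi Tw+kw\varphi\bigr)\dm
 =\int\varphi(Tm+k\rho m)\dm=-\int mT\varphi\dm.
\end{equation}

The next lemma identifies the two ends of the family. Its proof adapts
\cite[Sections~3 and~4]{CL}, which rests on the rescaling in
\cite[Theorem~2.2]{HI}.

\begin{lemma}\label{comparison}
Let $U$ solve \eqref{pen}.
\begin{enumerate}
\item[(a)] If $\lambda=\eps$ and $\chi=0$ on $G$, then
$\|U-u_p\|_{C^0(\overline G)}\le\|U-u\|_{C^0(\partial G)}+C\eps$.
\item[(b)] If $\lambda=\eps^5$, $u$ is calibrated on $G$, and
$|h-u|\le\eps$ on $G$, then
$\|U-u\|_{C^0(\overline G)}\le\|U-u\|_{C^0(\partial G)}+C\eps$.
\item[(c)] Let $\lambda=\eps^5$ and $\ell\ge\eps$. Suppose that
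$\hat u$ and $\hat\nu$ satisfy, on $N$,
\begin{equation}\label{extended}
 |\nabla\hat u|\le C,\quad|\hat\nu|\le1,\quad
 \hat\nu\cdot\nabla\hat u=|\nabla\hat u|,\quad
 \bigl|\diver\hat\nu-|\nabla\hat u|\bigr|\le C\chi.
\end{equation}
If $|h-\hat u|\le2\ell$, then $|U-\hat u|\le C\ell$ on $N$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $u_1,u_2$ be the two functions being compared, in either order, and
let $Z_1,Z_2$ be their fluxes or calibrations. Write
$\sigma_i=Z_i\cdot\nabla u_i$ and $\diver Z_i=\sigma_i+f_i$. With
$a=1-\eps$, we have
\[
 \sigma_i\ge(|\nabla u_i|/4-\eps^3)_+,\qquad
 (a^\lambda Z_1-Z_2)\cdot\nabla(au_1-u_2)\ge-\eps^3.
\]
In (b) and (c) the second inequality follows from
$s^\lambda=1+O(\eps^5L)$ and $s\le1/\eps$. In (a), $a^\lambda Z_1$ and
$Z_2$ are the gradients, at $a\nabla u_1$ and $\nabla u_2$, of two
convex functions that differ by at most $\delta$.

Put $\gamma=1+\eps/2$ and $v=(au_1-u_2-j)_+$, where $0\le j\le C$. Then
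\[
 \diver(e^{-\gamma au_1}Z_1)\ge e^{-\gamma au_1}(\tfrac\eps2\sigma_1+f_1),
 \qquad
 -\diver(e^{-\gamma u_2}Z_2)=e^{-\gamma u_2}(\tfrac\eps2\sigma_2-f_2).
\]
Test these with $a^\lambda e^{\gamma j}(e^{\gamma v}-1)/\gamma$ and $v$,
respectively. The gradient terms add up to
$-e^{-\gamma u_2}(a^\lambda Z_1-Z_2)\cdot\nabla v$. Hence, with
functions $C^{-1}\le c_i\le C$,
\[
 \int v\bigl(\tfrac\eps2(c_1\sigma_1+c_2\sigma_2)+c_1f_1-c_2f_2\bigr)\dx
 \le C\eps^3|\{v>0\}|.
\]
In (a) and (b) take $j\ge j_0=\|U-u\|_{C^0(\partial G)}+C\eps$. Then
$v$ has compact support in $G$, and $c_1f_1-c_2f_2\ge0$ where $v>0$. In
(c) take $j\ge j_0=C\ell$ with $C$ so large that
$c_1f_1-c_2f_2\ge\chi$ where $v>0$. In each case the $W^{1,1}$ Sobolev
inequality for $v^2$ gives
$\|v\|_{L^{2n/(n-1)}}^2\le C\eps^2|\{v>0\}|$. Stampacchia's iteration in
$j$ shows that $v=0$ for $j=j_0+C\eps$.
\end{proof}

\section{A linearized estimate}\label{linearsection}

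Write $S(\tau,r)=\{|U-\tau|<r\}$. We call $E\subset N$
\emph{$\Delta$-thin} if $\mu(E\cap S(\tau,\delta))\le\Delta\delta$ for
every $\tau\in\mathbb R$.

\begin{lemma}\label{sobolev}
If $\phi\ge0$ is Lipschitz and $\{\phi>0\}$ is $\Delta$-thin, with
$\Delta$ sufficiently small, then
\begin{align}
 \int\phi V\dm&\le C\Delta^{1/n}
 \int\bigl(\sqrt{\Gamma(\phi)}+\phi\sqrt\cG\bigr)\dm,\label{sob1}\\
 \int\phi^2V^2\dm&\le C\Delta^{2/n}
 \int\bigl(\Gamma(\phi)+\phi^2\cG\bigr)\dm.\label{sob2}
\end{align}
\end{lemma}

\begin{proof}
On $\Sigma$, the set $\{\phi>0\}$ has area at most $C\Delta$ in each
strip $|z-z_0|<1$. Embed $N$ isometrically in a Euclidean space. The
Michael--Simon inequality \cite{MS} then reads
$\|f\|_{L^{n/(n-1)}(\Sigma)}\le C\int_\Sigma(|\nabla^\Sigma f|+(1+|H|)|f|)$.
Apply it with a partition of unity in $z$, use H\"older's inequality,
sum, and absorb the term $C\Delta^{1/n}\int_\Sigma f$. For $f\ge0$
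vanishing where $\phi$ does, \eqref{meancurv} gives
\[
 \int f\dm\le C\Delta^{1/n}\int s\bigl(\sqrt{\Gamma(f)}+f\sqrt\cG\bigr)\dm.
\]
The choice $f=\phi V$ gives \eqref{sob1}. The choice $f=\phi^2V^2$ and
the Cauchy--Schwarz inequality give \eqref{sob2}.
\end{proof}

Thinness can be checked on wider slabs. Fix an even probability density
$\kappa$, supported in $[-1,1]$, which is the square of a smooth
function. Put $\kappa_r(t)=r^{-1}\kappa(t/r)$.

\begin{lemma}\label{trace}
If $f\ge0$ is Lipschitz, $r\ge\delta$, and $|\tau'-\tau|\le2r$, then
$\delta^{-1}\int_{S(\tau',\delta)}f\dm\le C\mathcal A$, where
\[
 \mathcal A=\int f\kappa_r(U-\tau)\dm
 +\int_{S(\tau,4r)}\Bigl(\sqrt{\Gamma(f)/\lambda}+(|\rho|+\ell)kf\Bigr)\dm
 +\frac\delta r\int f\dx.
\]
\end{lemma}

\begin{proof}
Let $\tilde\kappa$ be a smooth probability density supported in
$[\tau-4r,\tau+4r]$, and let $\Theta$ be the compactly supported
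primitive of $\tilde\kappa-\kappa_r(\cdot-\tau)$. Applying \eqref{basic}
to $f\Theta(U)$ gives $\int f\tilde\kappa(U)TU\dm\le\mathcal A$. Choose
$\zeta=\zeta(U)$ equal to $1$ on $S(\tau,3r)$ and vanishing outside
$S(\tau,4r)$, with $0\le\zeta\le1$ and $|\zeta'|\le C/r$. Since
$|\nabla U|\dx\le C(TU+\omega)\dm$, Poincar\'e's inequality gives
\[
 \int f\zeta\dx\le C\int\bigl(|\nabla(f\zeta)|+\chi f\zeta\bigr)\dx
 \le C\mathcal A.
\]
To conclude, use $d\mu\le TU\dm+C\delta\dx$ on $S(\tau',\delta)$ and
take $\tilde\kappa\ge1/(4\delta)$ on $[\tau'-\delta,\tau'+\delta]$.
\end{proof}

\begin{proposition}\label{linear}
Suppose that $s\le C$ and $|\rho|\le C\ell$. Suppose also that a smooth
function $b$ satisfies, for some constant $c_0>0$,
\begin{equation}\label{super}
 |b|\le2L,\qquad-\cL b\ge c_0\cH-CV^2-Ck,\qquad
 \text{where }\cH=\cG+\Gamma(b).
\end{equation}
Then $w=\partial_\lambda U$ satisfies $\int(|w|-C'L)_+\dx\le\delta$,
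where $C'$ depends only on these constants and those fixed in
Section~\ref{prelim}.
\end{proposition}

\begin{proof}
We treat $w_+$. The argument for $-w$ is the same, with $-m$ in place
of $m$. Testing \eqref{basic} with a truncation of $U-\tau$ gives
\begin{equation}\label{slab}
 \mu(S(\tau,r))\le Cr\quad(r\ge\delta),\qquad\text{and hence}\qquad
 \int_{S(\tau,\lambda)}\Gamma(U)\dm\le C\lambda^2.
\end{equation}
Testing \eqref{lin} with $w$ and using \eqref{poincare} gives
\begin{equation}\label{crude}
 \int(\Gamma(w)+kw^2)\dm\le CL^2/\lambda,\qquad
 \int w^2\dx\le CL^2/\lambda^2.
\end{equation}
By \eqref{crude} and $\omega\dm\le C\delta\dx$, all terms with a factor
$\omega$ that arise below from \eqref{ibp} or from $TU=1-\omega$ are
$O(\sqrt\delta L\lambda^{-2})=O(1)$. Set
\[
 W=\max\Bigl\{C_*L,\ \sup_\tau\frac1\lambda\int_{S(\tau,\lambda)}w_+\dm\Bigr\},
\]
where $C_*\ge1$ is chosen in Step~3. The constants in Steps 1--3 do not
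depend on $C_*$.

\smallskip\noindent\emph{Step 1: energy in a slab.}
For $\theta\ge0$, $d\ge L$, and every $\tau$, we show that
\begin{equation}\label{cacc}
 \int_{S(\tau,\lambda)}\Bigl(\frac{\Gamma(w)}d\one_{\{\theta<w<\theta+d\}}
 +kw\one_{\{w>\theta+d\}}\Bigr)\dm\le CW.
\end{equation}
Let $F(0)=0$ and $F'(w)=\min\{(w-\theta)_+/d,1\}$, so that
$0\le F\le wF'\le w_+$. Put $\zeta=\operatorname{sech}((U-\tau)/\lambda)$
and test \eqref{lin} with $\zeta F'$. By \eqref{basic},
\[
 \int\zeta\bigl(F''\Gamma(w)+k(wF'-\rho F)\bigr)\dm
 =\int\bigl((F-mF')T\zeta-\Gamma(\zeta,F)-m\zeta F''Tw\bigr)\dm.
\]
We have $\lambda|\zeta'|+\lambda^2|\zeta''|\le2\zeta$,
$\int\zeta\dm\le C\lambda$, and $\int\zeta w_+\dm\le C\lambda W$. By
\eqref{ibp}, the first two terms on the right contribute at most
$CW+\int\zeta k|\rho|F\dm$. The last contributes at most
$\frac12\int\zeta F''\Gamma(w)\dm+CL^2/d$. Absorbing proves
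\eqref{cacc}.

\smallskip\noindent\emph{Step 2: a Gaussian truncation.}
Let $\gamma$ be the standard Gaussian density, and let $\Phi''=\gamma$
with $\Phi(-\infty)=\Phi'(-\infty)=0$. Then
$\Phi(\xi)-\xi\Phi'(\xi)=\gamma(\xi)$. With $a=3/c_0$, define
\[
 t=\sqrt{2a(3L-b)},\quad\xi=\frac{w-m-\theta}t,\quad
 P=t\Phi(\xi),\quad Q=\Phi'(\xi),\quad\Pi=\frac{\gamma(\xi)}t.
\]
Thus $t\asymp\sqrt L$ and $|P-(w-\theta)_+|\le CL$. From
$\nabla t=-(a/t)\nabla b$ we compute
\begin{equation}\label{algebra}
 \begin{gathered}
 \nabla P=Q\nabla(w-m)-a\Pi\nabla b,\\
 \Gamma(w,Q)-a\Gamma(b,\Pi)
 =\Pi\Bigl(t^2\Gamma(\xi)+t\Gamma(m,\xi)-\frac{a^2}{t^2}\Gamma(b)\Bigr)
 \ge\Pi\bigl(\tfrac12t^2\Gamma(\xi)-\cH\bigr).
 \end{gathered}
\end{equation}
Fix $C_1\ge2$ so that $|w-\theta|\ge C_1L$ implies $|\xi|\ge4\sqrt L$.
At such points $\gamma(\xi)\le\delta^8$ and
$|Q-\one_{\{w>\theta\}}|\le\delta^8$.

Let $\theta\ge2C_1L$, and let $\zeta=\zeta(U)$ be smooth with
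$0\le\zeta\le1$. Test \eqref{lin} with $\zeta Q$, test \eqref{super}
with $a\zeta\Pi$, and subtract. By \eqref{algebra} the transport terms
combine to $\zeta TP$. Integrating this by parts, we obtain
\begin{multline}\label{combined}
 \int\zeta\Pi\bigl(\tfrac12t^2\Gamma(\xi)+2\cH-CV^2\bigr)\dm
 +\int\zeta k\bigl((w-\rho m)Q-\rho P-C\Pi\bigr)\dm\\
 \le\int\bigl(PT\zeta-Q\Gamma(\zeta,w)+a\Pi\Gamma(\zeta,b)\bigr)\dm.
\end{multline}
Where $w\ge\theta-C_1L$, we have $w\ge L$ and $\xi\ge-C\sqrt L$. Hence
$\gamma(\xi)\le C\sqrt L\,Q$, $\Pi\le CQ$, and $P\le CwQ$, so the
coefficient of $\zeta k$ is at least $Q$. Elsewhere it is at least
$Q-CL\delta^8$. Note also that $\int(k+V^2)\dm\le C/\delta$, and that
$a\Pi\Gamma(\zeta,b)\le\zeta\Pi\cH+C\Gamma(\sqrt\zeta)$.

It remains to absorb the term with $V^2$. Suppose that
\begin{equation}\label{thin}
 \{\zeta>0\}\cap\{|w-\theta|<C_1L\}\quad\text{is $\Delta_0$-thin}.
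\end{equation}
Then \eqref{sob2} applies to $\phi=\sqrt\zeta\,(\sqrt\Pi-\delta^3)_+$.
Where $\phi>0$ we have $\xi^2\le Ct^2$, and so
$\Gamma(\sqrt\Pi)\le C\Pi(t^2\Gamma(\xi)+\cH)$. Consequently
\[
 \int\zeta\Pi V^2\dm\le C\Delta_0^{2/n}\int
 \bigl(\zeta\Pi(t^2\Gamma(\xi)+\cH)+\Gamma(\sqrt\zeta)\bigr)\dm+C\delta^5.
\]
Fix $\Delta_0$ small. Since $\Gamma(Q)\le\Pi t^2\Gamma(\xi)$, we conclude
from \eqref{combined} that \eqref{thin} implies
\begin{equation}\label{key}
 \int\zeta\bigl(\tfrac14\Gamma(Q)+kQ\bigr)\dm
 \le\int\bigl(PT\zeta-Q\Gamma(\zeta,w)+C\Gamma(\sqrt\zeta)\bigr)\dm
 +C\delta^5.
\end{equation}

\smallskip\noindent\emph{Step 3: good times.}
We use parameters $\Delta,\eta\in(0,1/4)$ and $d\ge4C_1L$. Put
$r=\eta\lambda$ and
\[
 d\mu_\tau=\kappa_r(U-\tau)\dm,\qquad
 I_\theta(\tau)=\int(w-\theta)_+\,d\mu_\tau,\qquad
 I^*_\theta=\max_\tau I_\theta(\tau).
\]
By \eqref{slab}, $\mu_\tau(N)\le C_2$ with $C_2$ independent of $\eta$.
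For $\theta\ge d$, call $\tau$ \emph{good} for $\theta$ if
$\mu_\tau(\{|w-\theta|\le d/2\})<\Delta$, and \emph{bad} otherwise.

Let $\tau$ be good. Apply Lemma~\ref{trace} to a cutoff function of $w$
that equals $1$ for $|w-\theta|\le d/4$ and vanishes for
$|w-\theta|\ge d/2$. By \eqref{slab} and \eqref{cacc}, for
$|\tau'-\tau|\le2r$,
\begin{equation}\label{goodthin}
 \frac1\delta\,\mu\bigl(S(\tau',\delta)\cap\{|w-\theta|<C_1L\}\bigr)
 \le C\Bigl(\Delta+\sqrt{\frac{\eta W}d}+\frac{\ell W}d+\frac\delta r\Bigr).
\end{equation}
Fix $\Delta$ with $C\Delta\le\Delta_0/2$, and set
\[
 J=\lceil4C_2/\Delta\rceil+1,\qquad d=\frac W{8(C_2J+1)}.
\]
The ratio $W/d$ is now fixed, so we can fix $\eta$ such that the right
side of \eqref{goodthin} is at most $\Delta_0$ for small $\eps$. The
condition $d\ge4C_1L$ holds if $C_*$ is large.

\begin{claim}
Let $C_*$ be sufficiently large. If $\tau_1<\tau<\tau_2$ and all times
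in $(\tau_1,\tau_2)$ are good for $\theta\ge d$, then
$I_\theta(\tau)\le\max\{I_\theta(\tau_1),I_\theta(\tau_2)\}+\Delta d/8$.
\end{claim}

To prove the claim, choose $\alpha_1,\alpha_2>0$ with sum $1$ so that
\[
 \zeta_0(y)=\alpha_1\bigl(1-e^{(\tau_1-y)/\lambda}\bigr)
 \ \text{ on }[\tau_1,\tau],\qquad
 \zeta_0(y)=\alpha_2\bigl(e^{(\tau_2-y)/\lambda}-1\bigr)
 \ \text{ on }[\tau,\tau_2]
\]
is continuous. Extend it by zero and let $\zeta=\zeta_0*\kappa_r$. Then
\[
 \lambda\zeta''+\zeta'=\alpha_1\kappa_r(\cdot-\tau_1)
 +\alpha_2\kappa_r(\cdot-\tau_2)-\kappa_r(\cdot-\tau).
\]
With $\Xi(y)=e^{-|y-\tau_1|/\lambda}+e^{-|y-\tau|/\lambda}$, we have
$\lambda|\zeta_0'|\le\Xi$ and
\begin{equation}\label{cutoff}
 \lambda|\zeta'|+\lambda^2|\zeta''|+\lambda^2\zeta'^2/\zeta\le C_\eta\Xi.
\end{equation}
For the last term, note that $\lambda|\zeta'|\le\zeta$ on
$[\tau_1+2\lambda,\tau-2\lambda]$. Within distance $r$ of the remaining
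points we have $\zeta_0\le C\Xi$, and we use
$\zeta'^2/\zeta\le\zeta_0*(\kappa_r'^2/\kappa_r)$.

Condition \eqref{thin} holds by \eqref{goodthin}, so the right side of
\eqref{key} is nonnegative. We estimate it on slabs of width $\lambda$
and sum by \eqref{cutoff}. Replacing $P$ by $(w-\theta)_+$ costs at
most $C_\eta L$. Replacing $Q$ by $\one_{\{w>\theta\}}$ costs at most
$C_\eta\sqrt{LW}$; this follows from \eqref{slab}, \eqref{crude}, and
\eqref{cacc} on $\{|w-\theta|<C_1L\}$. Also
$\int\Gamma(\sqrt\zeta)\dm\le C_\eta$. Finally apply \eqref{ibp} to
$f=(w-\theta)_+$, where the term containing $k\rho$ is at most
$C_\eta\ell W$ by \eqref{cacc}. The result is
\[
 \alpha_1I_\theta(\tau_1)+\alpha_2I_\theta(\tau_2)-I_\theta(\tau)
 =\int(w-\theta)_+(\lambda\zeta''+\zeta')\dm
 \ge-C_\eta(C_*^{-1/2}+\ell)W.
\]
This proves the claim for large $C_*$ and small $\eps$.

\smallskip\noindent\emph{Step 4: a level with no bad time.}
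Let $\theta\ge d$ and $I^*_\theta>\Delta d/8$. Since $I_\theta$ has
compact support, the claim gives a bad time $\tau$ with
$I_\theta(\tau)\ge I^*_\theta-\Delta d/8$. At that time
\[
 I_{\theta+d}+I_{\theta-d}-2I_\theta
 =\int(d-|w-\theta|)_+\,d\mu_\tau\ge\Delta d/2.
\]
It follows that
\[
 I^*_\theta-I^*_{\theta+d}\le I^*_{\theta-d}-I^*_\theta-\Delta d/4.
\]
These differences lie in $[0,C_2d]$, so the inequality cannot hold for
all of $\theta=d,2d,\dots,Jd$. Hence $I^*_{jd}\le\Delta d/8$ for some
$j\le J$. Therefore, for every $\tau$,
\[
 \frac1\lambda\int_{S(\tau,\lambda)}w_+\dm\le4I_0^*\le4(C_2J+1)d=W/2,
\]
which forces $W=C_*L$.

By Chebyshev's inequality, every time is good for $\theta=(j+1)d\le CL$.
For this level we may take $\zeta=1$ in \eqref{key}, and
\eqref{poincare} gives $\int Q^2\dx\le\delta^4$. As $Q\ge1/2$ where
$w\ge\theta+L$, that set has volume at most $4\delta^4$. By
\eqref{crude}, $\int(w-\theta-L)_+\dx\le C\delta^2L/\lambda\le\delta/2$.
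\end{proof}

\section{Regularity and the sharp rate}\label{sharpsection}

In this section $n\le7$. A set $E$ in a manifold of dimension $j+1$ is
\emph{almost minimizing} if
$P(E;B_r)\le P(F;B_r)+Cr^{j+\alpha}$ whenever $E\triangle F\Subset B_r$
and $r\le r_0$. Here $P$ denotes perimeter and $\alpha>0$. We use the
following facts from \cite{Tam,Giusti}. Such sets satisfy uniform
volume and perimeter density estimates. If $j\le6$, then for each
$\eta>0$ there is a uniform radius $r$ such that $E$ is, in normal
coordinates on every ball of radius $r$ centered on $\partial E$, the
region under a $C^1$ graph of slope at most $\eta$. We then say that
$E$ is $\eta$-flat in that ball.

Flatness follows from the $\eps$-regularity theorem by compactness,
because entire perimeter minimizers are half-spaces. The same argument
applies when $j=7$ to almost minimizing sets in $N\times\mathbb R$ that
are sufficiently close in measure to a subgraph over $N$. Indeed, the
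blow-up limits and their tangent cones at infinity are then monotone in
$z$. Such a cone in $\mathbb R^8$ is smooth away from the origin, and
the vertical component $f\ge0$ of its normal solves
$\Delta f+|\mathrm{II}|^2f=0$ on the link. So the cone is either flat
or a cylinder over a minimizing cone in $\mathbb R^7$, which is again
flat.

We also use an elementary consequence. If two nested sets are
$\eta$-flat in a ball of radius $r$, and both boundaries pass within
$C\eta r$ of its center, then their outer normals differ by at most
$C\eta$. This remains true if the inclusion fails on a set of
sufficiently small measure.

We first extend the flow to $N$. The extension minimizes total
variation with an $L^1$ penalty, the model studied in \cite{CE}.

\begin{lemma}\label{extension}
Under the hypotheses of Theorem~\ref{sharp}, there are
$\hat u,\hat\nu,\chi$ on $N$ satisfying \eqref{extended}, with
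$\hat u=u$ and $\chi=0$ on $\overline G$. Here $\chi$ is a fixed
function of the kind allowed in Section~\ref{prelim}.
\end{lemma}

\begin{proof}
Choose smooth domains $G\Subset G_1\Subset G_2\Subset G'$ in the part of
$M$ contained in $N$. Let $\nu$ calibrate $u$ on $G_2$, and extend
$u|_{G_2}$ to a Lipschitz function $u$ on $N$. Take smooth $u_\sigma$,
with uniformly bounded gradients, that converge uniformly to $u$ as
$\sigma\downarrow0$. For a large constant $\Lambda$, consider
\[
 \diver\frac{\nabla v}t=\Lambda\tanh y,\qquad
 y=\frac{v-u_\sigma}\sigma,\qquad t=\sqrt{|\nabla v|^2+\sigma^2}.
\]
The maximum principle bounds $v$. At a maximum of $t$, Bochner's formula
gives
\[
 0\ge\frac{\Lambda^2}n\tanh^2y-C+\frac\Lambda\sigma
 (\operatorname{sech}^2y)\,\frac{\nabla v\cdot\nabla(v-u_\sigma)}t.
\]
For large $\Lambda$ this forces $t\le C(1+\Lip u_\sigma)$, and a
solution exists by the continuity method. Along a subsequence,
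$v\to\hat u$ uniformly and $\nabla v/t\to\xi$ weakly-$*$. We have
$|\xi|\le1$ and $|\diver\xi|\le\Lambda$, and
$\diver\xi=\Lambda\operatorname{sign}(\hat u-u)$ where $\hat u\ne u$.
Passing to the limit in $\int|\nabla v|^2/t=-\int v\diver(\nabla v/t)$
and using lower semicontinuity gives
$\xi\cdot\nabla\hat u=|\nabla\hat u|$.

It suffices to show that $\hat u=u$ on $G_1$ for a fixed large
$\Lambda$. We then interpolate between $\nu$ and $\xi$ inside $G_1$,
keeping $\hat\nu=\nu$ on a neighborhood of $\overline G$, and take
$\chi=1$ outside that neighborhood.

By the coarea formula, for a.e.\ $\tau$ the boundaries of
$E=\{\hat u<\tau\}$ and $E'=\{u<\tau\}$ are calibrated by $\xi$ and, in
$G_2$, by $\nu$. Thus $E$ minimizes $P(F)+\Lambda|F\triangle E'|$, and
$E'$ has variational mean curvature bounded by $\Lip u$ in $G_2$. For
Lipschitz $\zeta\ge0$ vanishing outside $G_2$, the Gauss--Green formula
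gives $\int(\one_E-\one_{E'})\diver(\zeta(\xi-\nu))\dx\ge0$. Hence
\[
 \frac\Lambda2\int_{E\triangle E'}\zeta\dx
 \le2\int_{E\triangle E'}|\nabla\zeta|\dx.
\]
Taking $\zeta=\exp(\Lambda\operatorname{dist}(\cdot,N\setminus G_2)/8)-1$,
we find that $E\triangle E'$ has measure at most $Ce^{-c\Lambda}$ in a
fixed neighborhood of $\overline G_1$.

After dilation by $\Lambda$, both sets are almost minimizing with
uniform constants. By the density estimates and flatness, each point of
$(E\triangle E')\cap G_1$ is the center of a coordinate cylinder of
radius $r_1=c/\Lambda$ in which $E$ and $E'$ lie under $C^1$ graphs
$f$ and $f'$ of small slope, with $|f-f'|\le Ce^{-c\Lambda}$. Where
$f>f'$, the mean curvature of $\partial E$ is $-\Lambda$. Subtracting
the two mean curvature equations, we see that $\phi=(f-f')_+$ satisfies
\[
 \diver(a\nabla\phi+a'\phi)\ge\one_{\{\phi>0\}}-C(|\nabla\phi|+\phi),
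\]
with bounded coefficients and $a$ uniformly elliptic. Testing with
$\phi$ times a squared cutoff gives
$\int_{B_{3r/4}}\phi\le Cr^{-2}\int_{B_r}\phi^2$ for $r\le r_1$. By the
local maximum principle \cite[Chapter~8]{GT}, the quantity
$q(r)=r^{-2}\sup_{B_r}\phi$ satisfies $q(r/2)\le Cq(r)^2$. Since
$q(r_1)\le C\Lambda^2e^{-c\Lambda}$, iteration gives $\phi(0)=0$ for
large $\Lambda$. The same applies to $(f'-f)_+$. Thus $E=E'$ a.e.\ in
$G_1$, and $\hat u=u$ there.
\end{proof}

The mean curvature of $\Sigma$ contains the term $\lambda sTm$, for
which we have no pointwise bound. We therefore replace $\Sigma$ by a
nearby almost minimal boundary, as in the selection principle of
\cite{CiL}.

\begin{lemma}\label{normal}
Suppose that $s+|\diver Z|\le C$. For each $\eta>0$ there is
$r_\eta>0$ such that, for small $\eps$, the oscillation of $\be$ in
normal coordinates on every ball of radius $r_\eta$ is at most $C\eta$.
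\end{lemma}

\begin{proof}
In this proof $\delta^{-*}$ denotes a power of $1/\delta$ whose exponent
depends only on $n$. Let $\widetilde U=U+\delta z$,
$E=\{\widetilde U<0\}$, and $\xi=s^\lambda\be$. On $N\times\mathbb R$ we
have $\diver\xi=\diver Z$ and $||\xi|-1|\le\sqrt\eps$. Integration by
parts gives
\[
 \int s^{\lambda-1}A^{ij}\nabla_i\nabla U\cdot\nabla_j\nabla U\dx
 =\int\bigl(\diver Z\,\Delta U-\operatorname{Ric}(Z,\nabla U)\bigr)\dx.
\]
Hence $\|\nabla^2U\|_{L^2}+\|\nabla\xi\|_{L^2}\le\delta^{-*}$.

Mollify $\xi$ in the charts of $N$ at the scale $\sigma=\delta^q$, with
$q=q(n)$ large. The resulting field satisfies
\[
 |\xi_\sigma|\le1+2\sqrt\eps,\quad|\diver\xi_\sigma|\le C,\quad
 |\nabla\xi_\sigma|\le C/\sigma,\quad
 \|\xi_\sigma-\xi\|_{L^1(N)}\le\sigma\delta^{-*}.
\]
The weight $\varpi=\max\{|\xi_\sigma|,1-\sqrt\eps\}$ oscillates on balls
of radius $r$ by at most $C\min\{\sqrt\eps,r/\sigma\}\le Cr^\alpha$,
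where $\alpha=1/(60nq+1)$. Put
\[
 \mathcal D(F)=\int_{\partial^*F}(\varpi-\xi_\sigma\cdot\nu_F)\,
 d\mathcal H^n\ge0.
\]
By the direct method, $\mathcal D(F)+|F\triangle E|$ has a minimizer
$E'$. The bounds on $\diver\xi_\sigma$ and $\varpi$ show that $E'$ is
almost minimizing with constants independent of $\eps$. Since
$\varpi\le|\xi|+|\xi_\sigma-\xi|$, we also have
\[
 |E'\triangle E|\le\mathcal D(E)\le2\int_\Sigma|\xi_\sigma-\xi|
 \le\sigma\delta^{-*}.
\]

Fix $X=(x,-U(x)/\delta)\in\Sigma$. As $\Sigma$ has slope at most
$C/\delta$, the boundary of $E'$ meets $B_\delta(X)$ if $q$ is large.
So $E'$ is $\eta$-flat in $B_r(X)$ for some $r=r(\eta)$, with outer
direction $\mathbf a(x)$. If $\mathbf v$ is a constant unit vector with
$\mathbf v\cdot\mathbf a(x)\ge2\eta$, then $\one_{E'}$ is nonincreasing
along $\mathbf v$ in this ball. On $B_{\delta^2}(X)$,
\[
 \widetilde U/\delta=\frac r4-\int_{-r/4}^{r/4}\one_{E+t\partial_z}\,dt.
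\]
Thus $\widetilde U$ is within $\sigma\delta^{-*}$ in
$L^1(B_{\delta^2}(X))$ of a function that is nondecreasing along
$\mathbf v$. Compare $f=\partial_{\mathbf v}\widetilde U$, which does
not depend on $z$, with the difference quotient of step $\sqrt\sigma$.
The Hessian bound gives
$\|f_-\|_{L^1(B_{\delta^2/4}(x))}\le\sqrt\sigma\,\delta^{-*}$.

Differentiating the equation in coordinates shows that
$\partial_i(a^{ij}\partial_jf)=\partial_iF^i$, where $|F|\le C$ and the
eigenvalues of $(a^{ij})$ lie in $[c\delta^2,C/\delta]$. The constant in
the local maximum principle is polynomial in these bounds. On the ball
of radius $r'=\sigma^{1/(2n+2)}$ it gives
\[
 f_-(x)\le\delta^{-*}(r'^{-n}\sqrt\sigma+r')\le\delta^2,
\]
if $q$ is large. Hence $\be(x)\cdot\mathbf v\ge-\delta$ for every such
$\mathbf v$, and so $|\be(x)-\mathbf a(x)|\le C\eta$.

If $x'$ is within $\eta r$ of $x$, translate $E'$ vertically by
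$(U(x')-U(x))/\delta$. Vertical translates of $E$ are nested, so $E'$
and its translate are nested up to measure $\sigma\delta^{-*}$. This
gives $|\mathbf a(x)-\mathbf a(x')|\le C\eta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{sharp}]
Take $\hat u,\hat\nu,\chi$ from Lemma~\ref{extension}. For the moment,
let $\eps L\le\ell\le\sqrt\eps$ and let $h$ be any smooth function with
$|h-\hat u|\le2\ell$ and $|\nabla h|\le\Lip\hat u+1$. Denote the
solution of \eqref{pen} by $U_\lambda$. Lemma~\ref{gradient} gives
$s\le C\ell^{-1/2}$, and Lemma~\ref{comparison}(c) gives
$|U_{\eps^5}-h|\le C_0\ell$. Consider the maximal interval
$[\eps^5,\lambda_1]\subset[\eps^5,\eps]$ on which
\begin{equation}\label{bootstrap}
 |U_\lambda-h|\le(C_0+1)\ell.
\end{equation}
On it, $|\rho|\le C\ell$ and, by Lemma~\ref{gradient},
$s+|\diver Z|\le C$. Integration by parts gives
$\int(Z-\hat\nu)\cdot\nabla(U-\hat u)\dx\le C\ell$. Since
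$s^\lambda=1+O(\eps L)$, we deduce that
\begin{equation}\label{align}
 \int|\be-\hat\nu|^2\,|\nabla\hat u|\dx\le C\ell.
\end{equation}
None of these constants depends on the choice of $\ell$ or $h$.

The sublevel sets of $\hat u$ are nested and almost minimizing. Their
normal $\hat\nu=\nabla\hat u/|\nabla\hat u|$ is therefore uniformly
continuous on $\{\nabla\hat u\ne0\}$. By Lemma~\ref{normal}, we can fix
$r$ so that both this normal and $\be$ oscillate by at most $1/100$ on
balls of radius $2r$. Cover $N$ by balls $B_1,\dots,B_J$ of radius $r$,
with a subordinate partition of unity $\zeta_i$. Put
$o_i=\operatorname{osc}_{B_i}\hat u$.

We now choose $\ell$ and $h$ so that $\nabla h$ enters \eqref{bochner}
with a favorable sign. Let $R$ be a large constant. One of the numbers
$\ell=R^j\eps L$, $1\le j\le J+1$, has no $o_i$ in $(\ell,R\ell]$. Put
$h_i=\hat u$ if $o_i>R\ell$, and $h_i=\inf_{B_i}\hat u$ otherwise. Then
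$h'=\sum\zeta_ih_i$ satisfies
\[
 |h'-\hat u|\le\ell,\qquad
 \nabla h'=\sum_{o_i>R\ell}\zeta_i\nabla\hat u+O(\ell).
\]
Let $h$ be a mollification of $h'$ at scale $\delta$. If $o_i>R\ell$,
the coarea formula and the density estimate give
$\int_{2B_i}|\nabla\hat u|\dx\ge cr^{n-1}R\ell$. For large $R$,
\eqref{align} and the choice of $r$ then imply
$|\be(x)-\hat\nu(y)|\le1/10$ for all $x\in2B_i$ and a.e.\ $y\in2B_i$
with $\nabla\hat u(y)\ne0$. Hence
\begin{equation}\label{cone}
 \be\cdot\nabla h\ge\tfrac12|\nabla h|-C\ell,
\end{equation}
with $C$ independent of $R$.

For each $\lambda$, mollifying $\be$ at a fixed scale gives $\bY$ with
$|\bY-\be|\le1/10$ and $\|\bY\|_{C^2}\le C$. Put
\[
 B=\bY\cdot\bq-s/2\in[2s/5,3s/5],\qquad b=\log B.
\]
By \eqref{cone}, $-k(\bY-\be/2)\cdot\nabla h\le Ck\ell\le CV$. Formulas
\eqref{bochner} and \eqref{commute}, with $V\ge c$, now give
$\cL B\le-\frac s2\Gamma(\be)+C(V+\sqrt\cG+ks)$. Therefore
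\[
 -\cL b\ge\Gamma(b)+\tfrac12\Gamma(\be)-C(V^2+V\sqrt\cG+k).
\]
Since $m=b-\log(\bY\cdot\be-1/2)$, we have
$\Gamma(m)\le C(\Gamma(b)+\Gamma(\be)+V^2)$. Young's inequality yields
\eqref{super}, with constants independent of $R$.

Integrating the bound of Proposition~\ref{linear} in $\lambda$, we
obtain
\[
 \int\bigl(|U_{\lambda_1}-U_{\eps^5}|-C\eps L\bigr)_+\dx\le\delta.
\]
The integrand is uniformly Lipschitz, hence at most
$C\delta^{1/(n+1)}\le\eps$. So
$|U_{\lambda_1}-U_{\eps^5}|\le C\eps L\le\ell/2$ if $R$ is large. Thus
\eqref{bootstrap} is strict at $\lambda_1$, and $\lambda_1=\eps$.
Finally, $|U_\eps-u|\le C\ell$ on $\overline G$, and
Lemma~\ref{comparison}(a) gives $|u_p-u|\le C\ell\le CR^{J+1}\eps L$.
\end{proof}

\section{Adjoint estimates and optimality}\label{adjointsection}

We return to arbitrary $n\ge2$ and put $K=L^{3n+5}$. Let $f$ be a smooth
probability density on $N$ with $f\le C\delta^{-n}$. The inverse of
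$k-\cL$ has a positive kernel. Hence there is a smooth $\psi>0$ such
that, for all smooth $\varphi$,
\begin{equation}\label{adjoint}
 \int f\varphi\dx=\int\psi(k-\cL)\varphi\dm
 =\int\bigl(\Gamma(\psi,\varphi)+\psi T\varphi+k\psi\varphi\bigr)\dm.
\end{equation}
In particular, $\int k\psi\dm=1$.

\begin{proposition}\label{adjointbounds}
Suppose that $|\nabla h|\le C$ and
$|e^{U-h}-1|\,|\nabla\chi|\le CK\chi+\ell$. Then
\[
 \left|\int f\,\partial_\lambda U\dx\right|\le CL\sqrt K\,\lambda^{-1/4},
 \qquad
 \int\psi\,(1+V+\sqrt\cG)\dm\le CKL^{-3/2}.
\]
\end{proposition}

\begin{proof}
Lemma~\ref{gradient} gives $s\le CK$. Set
\[
 \mathcal E=\int\frac{\Gamma(\psi)}\psi\dm,\qquad
 \cM=\int\psi\dx\asymp\int\psi V\dm.
\]
Take $\varphi=\log\psi$ in \eqref{adjoint}. By \eqref{basic} and
Jensen's inequality for $f\dx$ and $k\psi\dm$,
\[
 \mathcal E\le C+\log\int f\psi\dx+\log\int k\dm\le CL+\log\cM.
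\]
Inequality \eqref{poincare} for $\sqrt\psi$ gives
$\cM\le CK\mathcal E/\lambda+C$. Hence $\mathcal E\le CL$ and
$\cM\le\lambda^{-2}$.

Next take $\varphi=\Theta(U)=\tanh((U-\tau)/(4\lambda))$ and use
\eqref{ibp}. We have $\lambda|\Theta''|\le\Theta'/2$. The terms
containing $\omega$ are at most
$C\lambda^{-1}(\delta\cM+\sqrt{\delta\cM\mathcal E/\lambda})\le1$. It
follows that
\[
 \int_{S(\tau,\lambda)}\psi\dm\le C\lambda\quad\text{for all }\tau,
 \qquad\text{and so}\qquad\int\psi\dm\le C.
\]
Lemma~\ref{trace}, applied to $\psi$ with $r=\lambda$, now gives
$\int_{S(\tau,\delta)}\psi\dm\le C\sqrt L\,\delta$. Thus
$\{\psi>L^{3n+1}\}$ is $CL^{-3n}$-thin.

By \eqref{bochner} and the hypotheses,
$\cL s\ge s\Gamma(\be)-CV-CKk$. The function $\varphi=s\log(s/\delta)$
therefore satisfies $0\le\varphi\le CKL$ and
$\cL\varphi\ge s\cG-CL(V+Kk)$. By \eqref{adjoint},
\[
 \int\psi s\cG\dm\le CL(\cM+K),\qquad\text{hence}\qquad
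 \int\psi\sqrt\cG\dm\le C\sqrt{L\cM(\cM+K)}.
\]
Applying \eqref{sob1} to $(\psi-L^{3n+1})_+$, we find
\[
 \cM\le CL^{3n+1}+CL^{-3}\Bigl(\sqrt L+\sqrt{L\cM(\cM+K)}\Bigr).
\]
So $\cM\le CKL^{-4}$, and the second estimate follows.

For the first, write $m=m_1+m_2$ with $m_1=\log(s+\sqrt\lambda)$. Then
$\Gamma(m_1)\le s\cG/\sqrt\lambda$ and $m_2^2\le\sqrt\lambda\,V$. By
\eqref{lin} and \eqref{adjoint},
\[
 \int f\,\partial_\lambda U\dx
 =\int\psi(Tm_1+k\rho m_1)\dm-\int m_2T\psi\dm.
\]
Taking $\varphi=m_1$ in \eqref{adjoint} shows that the first integral on
the right is $O(L)-\int\Gamma(\psi,m_1)\dm$. The Cauchy--Schwarz
inequality and \eqref{basic} give
\[
 \left|\int f\,\partial_\lambda U\dx\right|
 \le CL+C\lambda^{-1/4}\sqrt{\mathcal E}\,\bigl(\sqrt{LK}+\sqrt\cM\bigr)
 \le CL\sqrt K\,\lambda^{-1/4}.\qedhere
\]
\end{proof}

Since $u$ need not continue past $\partial G$, we first let the penalty
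act in a collar inside $G$, and afterwards move it out.

\begin{proof}[Proof of Theorem~\ref{general}]
Put $d=\eps^{3/4}$ and $\ell=\delta$. Extend $u$ to a Lipschitz function
on $N$, and take a smooth $h_0$ with $|h_0-u|\le\delta$ and
$|\nabla h_0|\le C$. Let $r$ be a smooth function with $G=\{r<0\}$ that
equals the signed distance near $\partial G$. Choose a smooth
$\beta:\mathbb R\to[0,1]$ with
\[
 \beta=0\text{ on }(-\infty,-3L],\qquad\beta=1\text{ on }[0,\infty),
 \qquad|\beta'|\le\beta+\delta^2.
\]
Let $\Phi_\sigma$ be the flow of $Y=-\nabla r$, and use the data
\[
 h=h_0\circ\Phi_\sigma,\qquad\chi=\beta(r\circ\Phi_\sigma/d),
 \qquad0\le\sigma\le3Ld.
\]
As $|\nabla\chi|\le C(\chi+\delta^2)/d$, Lemma~\ref{gradient} gives
$s\le C/d$.

Start at $(\lambda,\sigma)=(\eps^5,0)$. Taking $U-h$ in \eqref{basic}
gives $\int k\rho(U-h)\dm\le\int Th\dm\le C$, and hence
$\int_{N\setminus G}(U-h)^2\dx\le C\delta$. The gradient bound implies
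$|U-h|\le\eps$ on $N\setminus G$. By Lemma~\ref{comparison}(b),
$|U-h|\le C\eps$ on $N$.

Now increase $\lambda$ to $\eps$, and then increase $\sigma$ to $3Ld$.
As long as $|U-h|\le Kd$, the hypotheses of
Proposition~\ref{adjointbounds} hold. We follow the averages of
$(U-h)\circ\Phi_{-\sigma}$ against smooth probability densities that
are supported in balls of radius $\delta$ and bounded by
$C\delta^{-n}$. During the first stage each average changes by at most
\[
 CL\sqrt K\int_0^\eps\lambda^{-1/4}\,d\lambda\le CKd\,L^{-1/2}.
\]
During the second stage the derivative of $(U-h)\circ\Phi_{-\sigma}$ is
$w'\circ\Phi_{-\sigma}$, where $w'=\partial_\sigma U-Y\cdot\nabla U$.
Differentiate \eqref{pen} in $\sigma$ and compare with \eqref{bochner}
and \eqref{commute}. The terms containing
$\partial_\sigma h=Y\cdot\nabla h$ and
$\partial_\sigma\chi=Y\cdot\nabla\chi$ cancel, leaving
\[
 |(k-\cL)w'|\le C(1+V+\sqrt\cG).
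\]
By \eqref{adjoint} and Proposition~\ref{adjointbounds}, applied to the
transported density, each average changes by at most
$3Ld\cdot CKL^{-3/2}$.

The averages differ from point values by at most $C\delta/d$. Hence
$|U-h|\le C\eps+CKd\,L^{-1/2}\le Kd/2$, and by continuity this bound
holds along the whole path. At its end we have $\lambda=\eps$, $\chi=0$
on $G$, and $|h-u|\le CLd$. Lemma~\ref{comparison}(a) gives
$|u_p-u|\le CKd=C\eps^{3/4}L^{3n+5}$.
\end{proof}

A single minimal leaf is enough to produce the logarithm in
Theorem~\ref{sharp}.

\begin{example}\label{example}
Let $n\ge2$, let $\mathbb T^{n-1}$ be a flat torus of unit volume, and
put
\[
 M=\mathbb R\times\mathbb T^{n-1},\qquad
 g=dr^2+e^{2r^3/(n-1)}g_{\mathbb T},\qquad u=r^3,\qquad G=\{0<r<1\}.
\]
The field $\partial_r$ calibrates $u$ on all of $M$, so $u$ is a weak
solution. There is $c>0$ such that, for small $\eps=p-1$,
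\[
 \|u_p-u\|_{C^0(\overline G)}\ge c\,\eps|\log\eps|,\qquad
 \int_G|\nabla u|\dx-\int_G|\nabla u_p|\dx\ge c\,\eps|\log\eps|.
\]
Moreover, every $p$-IMCF $\tilde u\in C(\overline G)$ satisfies
$\|\tilde u-u\|_{C^0(\overline G)}\ge\frac c2\,\eps|\log\eps|$.
\end{example}

\begin{proof}
With $F(r)=\int_r^1e^{-y^3/\eps}\,dy$, the Dirichlet solution is
\[
 v_p=e^{-1/\eps}+(1-e^{-1/\eps})F(r)/F(0).
\]
Since $(r+y)^3\ge r^3+y^3$ for $r,y\ge0$, we have
$F(r)\le e^{-r^3/\eps}F(0)$. Thus $u_p\ge u-\eps\log2$ on $G$. For
$1/4\le r\le1/2$, use $F(r)\le C\eps e^{-r^3/\eps}$ and
$F(0)\ge c\eps^{1/3}$ to obtain
\[
 u_p-u\ge\tfrac23\eps|\log\eps|-C\eps.
\]
Both functions increase in $r$ and have the same boundary values, so
\[
 \int_G(|\nabla u|-|\nabla u_p|)\dx
 =\int_0^13r^2e^{r^3}(u_p-u)\,dr\ge c\,\eps|\log\eps|.
\]
Finally, the comparison principle for $p$-harmonic functions gives
$\|\tilde u-u_p\|_{C^0(\overline G)}\le\|\tilde u-u\|_{C^0(\partial G)}$.
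Hence $\|u_p-u\|_{C^0(\overline G)}\le2\|\tilde u-u\|_{C^0(\overline G)}$.
\end{proof}

\end{document}
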